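\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\p{\partial}
\def\la{\lessapprox}
\def\ga{\gtrapprox}
\def\norm#1{\Vert#1\Vert}
\def\indic#1{\mathbf 1_{#1}}
\begin{document}
\title[Wigner integrals over convex sets of $\R^4$]{A uniform bound for integrals of the Wigner distribution over convex subsets of $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the integral of the Wigner distribution of a normalized function in $L^2(\R^2)$ over a convex subset of $\R^4$ is bounded by an absolute constant. This is the weak form of Flandrin's conjecture in two degrees of freedom. It contains the planar case asked by Delourme, Duyckaerts and Lerner. The proof decomposes the indicatrix along the ellipsoids of a self-concordant barrier and derives the almost orthogonality of the pieces from convexity.
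\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Flandrin's conjecture and its weak form}
The Wigner distribution of $u,v\in\mathscr S(\R^n)$ is
\[
\mathcal W(u,v)(x,\xi)=\int e^{-2i\pi z\cdot\xi}u(x+\tfrac z2)\bar v(x-\tfrac z2)\,dz .
\]
Flandrin \cite{Fl} conjectured that the integral of $\mathcal W(u,u)$ over a convex set never exceeds $\norm u^2$. Delourme, Duyckaerts and Lerner \cite{DDL} showed that a large square in the plane violates this bound. They asked whether it holds in the plane with some other constant. The \emph{weak Flandrin conjecture} in dimension $n$ (see \cite{Le2,BGNO}) is the statement that
\begin{equation}\label{weak}
\Big|\iint_{\mathcal C}\mathcal W(u,u)\,dx\,d\xi\Big|\le\sigma_n\norm u^2_{L^2(\R^n)}
\quad\text{for all convex }\mathcal C\subset\R^{2n}.
\end{equation}

\subsection{State of the art, main result}
Flandrin's original inequality holds for discs \cite{Fl} and for Euclidean balls (Lieb and Ostrover \cite{LO}). Lerner \cite{Le2} obtained the upper bound $O(\sqrt N)$ for plane convex polygons with $N$ sides. Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} proved a planar form of \eqref{weak} with an $\varepsilon$-loss in the measure of $\mathcal C$, and noted that their proof does not readily extend to higher dimensions. We prove \eqref{weak} for $n=2$, without any loss.

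\begin{theorem}\label{main}
There is an absolute constant $\sigma$ such that, for every convex set $\mathcal C\subset\R^4$ and all $u,v\in\mathscr S(\R^2)$,
\[
\Big|\iint_{\mathcal C}\mathcal W(u,v)\,dx\,d\xi\Big|\le\sigma\norm u_{L^2(\R^2)}\norm v_{L^2(\R^2)}.
\]
\end{theorem}

The proof is completed in Section \ref{last}. A convex set carries a natural slowly varying metric, whose balls are comparable to its Macbeath regions; these regions were used for Hankel operators by Bampouras and Perfekt \cite{BP}. The metric need not be temperate, and it violates the uncertainty principle near the boundary. The Weyl--H\"ormander calculus \cite{Le1} is therefore unavailable. Our substitute for temperance is a rigidity property of convex functions of two variables (Lemmas \ref{rigid} and \ref{stack}).

The overall scheme follows Stein and Wainger \cite{SW}: almost orthogonality for the non-oscillating pieces, and a power gain for the others. We also use an $L^4$ argument in the style of C\'ordoba \cite{Co}, and the injectivity underlying the outer billiard map \cite{Ta}.

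\subsection{Weyl quantization}
The operator $a^w$ is defined by $\langle a^wu,v\rangle=\iint a\,\mathcal W(u,v)$. Its kernel is $\int e^{2i\pi(x-y)\cdot\xi}a(\frac{x+y}2,\xi)\,d\xi$. Affine symplectic changes of variables conjugate $a^w$ by unitary operators, and
\[
\norm{a^w}\le\min(2^n\norm a_{L^1},\norm{\hat a}_{L^1}),\qquad \norm{a^w}_{HS}=\norm a_{L^2}
\]
(see \cite{DDL,Le1}). We identify linear forms with vectors and put $J(x,\xi)=(-\xi,x)$, so that $\{\lambda,\mu\}=\lambda\cdot J\mu$. For a centered ellipsoid $E$ we write $E^*$ for its polar, and $E^\sigma=JE^*$.

\subsubsection*{Conventions}
The letters $c$ and $C$ denote small and large absolute constants, and $\lesssim$, $\approx$ hide constant factors. Each argument involves a large parameter $s$.
\begin{itemize}
\item $A\la B$ means $A\lesssim s^CB$. The exponent $C$ does not depend on the small numbers $\varepsilon$ used below to define $s$.
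\item A quantity is \emph{negligible} if it is $O(s^{-N})$, where $N$ is fixed but as large as we wish.
\item An operator $S$ with values in $L^2(\R^n)$ is \emph{concentrated} in a compact convex set $\cD$ if $\norm{\mathbf 1(\lambda^w>\max_\cD\lambda)S}$ is negligible, uniformly over linear forms $\lambda$.
\end{itemize}

\begin{lem}\label{conc}
{\rm(i)} Let $K,\mathcal Z$ be compact and convex. If $a$ is supported in $K$ and $\int_{\mathcal Z^c}|\hat a|$ is negligible, then $a^w$ is concentrated in $K+\frac12J\mathcal Z$, and its adjoint in $K-\frac12J\mathcal Z$.

{\rm(ii)} Let $S,S'$ be concentrated in $\cD,\cD'$, with norms at most a fixed power of $s$. If $\cD\cap\cD'=\emptyset$, then $S^*S'$ is negligible. If $\lambda(\cD)$ and $\lambda'(\cD')$ have lengths $d$ and $d'$, then up to a negligible term
\[
\norm{S^*S'}\le\norm S\norm{S'}\big(dd'/|\{\lambda,\lambda'\}|\big)^{1/2}.
\]
\end{lem}
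\begin{proof}
(i) By covariance, take $\lambda=x_1$. The kernel vanishes unless $(x_1+y_1)/2\le\max_K\lambda$. So for $x_1>\max_{K+J\mathcal Z/2}\lambda$, only $x_1-y_1>\max_{J\mathcal Z}\lambda$ contributes. Since $(e^{2i\pi Z\cdot X})^w$ is the phase translation by $JZ$, this part comes from frequencies $Z\notin\mathcal Z$.

(ii) For the first claim, separate the sets by a linear form. For the second, reduce to $\lambda=x_1$ and $\lambda'$ proportional to $\xi_1$. Then bound the product of the two spectral projections on $L^2(\R)$ by its Hilbert--Schmidt norm.
\end{proof}

We shall combine (ii) with the Cotlar--Stein lemma as follows. Let polynomially many (in $s$) such operators be arranged in groups. Suppose that the concentration sets of each group meet those of at most $M$ other groups, both for the operators and for their adjoints. Then the norm of the sum is $\lesssim 1+M$ times the largest norm of a group, up to a negligible term.

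\section{Convex functions, elementary observations}
\subsection{Self-concordant functions}
Let $F$ be a $C^3$ function on an open convex set $\Omega\subset\R^d$, $d\le4$, with $D^2F>0$ and $F\to+\infty$ at $\p\Omega$. Put $\norm u_z^2=D^2F(z)[u,u]$. Let $\norm\cdot_z^*$ be the dual norm and $E_z$ the open unit ball. The function $F$ is \emph{self-concordant} if $|D^3F(z)[u,u,u]|\le2\norm u_z^3$. We use the following facts from \cite[Chapter 2]{NN} and \cite[Chapter 4]{Ne}.
\begin{itemize}
\item[(F1)] $z+E_z\subset\Omega$. For $z'\in z+\frac12E_z$, the norms at $z$ and $z'$ agree within a factor $2$.
\item[(F2)] $(\nabla F(z')-\nabla F(z))\cdot(z'-z)\ge r^2/(1+r)$, where $r=\norm{z'-z}_z$.
\item[(F3)] Restrictions to affine subspaces and Legendre transforms are self-concordant. Hence so is a partial minimum, on the set where it is attained. Its ellipsoids are the projections of the ellipsoids at the minimizers.
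\item[(F4)] Every open convex $\Gamma\subset\R^4$ containing no line has a \emph{barrier}. This is a self-concordant $\cF$ on $\Gamma$ such that $\norm{\nabla\cF(X)}_X^*\le\sqrt\vartheta$ and $\nabla\cF(X)\cdot(Y-X)\le\vartheta$ for $X,Y\in\Gamma$, where $\vartheta$ is an absolute constant.
\end{itemize}
We measure distances by
\[
\beta(z,z')=1+(\nabla F(z')-\nabla F(z))\cdot(z'-z).
\]
A family $(z_k)$ is \emph{sparse} if each set $z+\frac12E_z$ contains $O(1)$ of its points. We write $E_k=E_{z_k}$.

\begin{lem}\label{geo}
\begin{itemize}
\item[(a)] $\norm{z'-z}_z+\norm{\nabla F(z')-\nabla F(z)}_z^*\lesssim\beta(z,z')$.
\item[(b)] $\beta(z',z'')\lesssim\beta(z,z')\beta(z,z'')$ and $E_{z'}\subset C\beta(z,z')E_z$.
\item[(c)] If $(z_k)$ is sparse and $r_{k,i}$ are the semi-axes of $E_k$ for the norm $\norm\cdot_z$, then
\[
\sum_{\beta(z,z_k)\le R}\ \prod_i(r_{k,i}+r_{k,i}^{-1})\lesssim R^d.
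\]
\item[(d)] For a barrier, $\norm{Y-X}_X\lesssim2\vartheta-\nabla\cF(X)\cdot(Y-X)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is (F2) for $F$ and for its Legendre transform. Expanding $\beta(z',z'')$ and using (a) at $z$ gives the first claim in (b). Consequently $\beta(z,z'+u)\lesssim\beta(z,z')$ for $u\in\frac12E_{z'}$, and (a) gives the second claim.

For (c), normalize $D^2F(z)=I$. The map $z'\mapsto z'+\nabla F(z')$ is injective. It sends $z_k+cE_k$ into a fixed ball of radius $CR$, with image of volume $\approx\prod_i(r_{k,i}+r_{k,i}^{-1})$.

For (d), apply (F2) to $X$ and $Z=(X+Y)/2$, and use $\nabla\cF(Z)\cdot(Z-X)=\nabla\cF(Z)\cdot(Y-Z)\le\vartheta$.
\end{proof}

The next lemma is a weak form of the finiteness of the Assouad--Nagata dimension of Lie groups \cite{HP}.

\begin{lem}\label{cluster}
Let $R\ge2$. Any finite subset of $\Omega$ splits into $O((\log R)^C)$ subsets, each of which is a union of \emph{clusters}. Within a cluster $\beta\lesssim R^C$. Between different clusters of the same subset, $\beta\ge R$.
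\end{lem}
\begin{proof}
Write $\norm u_z=|D_zN_zu|$, with $D_z$ positive diagonal and $N_z$ unipotent upper triangular. Sort the points by the integer parts of the logarithms of the entries of $D_z$, modulo $\lceil C\log R\rceil$. By Lemma \ref{geo}(b), points with equal residues and different integer parts have $\beta\ge R$. So we may fix the integer parts and rescale to $D_z\approx I$.

The function $\max_{i<k}|(N'N^{-1})_{ik}|^{1/(k-i)}$ is an invariant, homogeneous, and hence doubling quasi-distance on the unipotent group. Choose a maximal $CR$-separated net and assign each $N_z$ to a nearest net point. Colour the net with $O(1)$ colours, so that points of the same colour are $C'R$ apart with $C'\gg C$. Different net points of one colour then give $\beta\ge R$. The norms assigned to one net point are $R^C$-comparable with a fixed norm.

Finally, in that fixed norm and its dual, sort the vectors $(z,\nabla F(z))$ by cubes of side $R^{C''}$, coloured by parity. Lemma \ref{geo}(a) concludes the proof.
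\end{proof}

\subsection{Two variables}\label{plane}
In this subsection $d=2$, $z=(u,\eta)$ and $1/s\le|\tau|\le s$. Put
\[
X(z)=z+\tau J\nabla F=(x,\xi)=(u-\tau F_\eta,\ \eta+\tau F_u),\qquad Y(z)=z-\tau J\nabla F=(y,\zeta).
\]
Changing the sign of $\tau$ exchanges $X$ and $Y$, while the reflection $\eta\mapsto-\eta$ reverses the sign of $\tau$. So all statements below hold for both maps, and we prove them for $X$ with $\tau>0$. The map $X$ is injective, since $X(z)=X(z')$ forces $\beta(z,z')=1$. Write
\[
\norm{(u',\eta')}_z^2=u'^2/a^2+(\eta'-qu')^2/h^2,\qquad v=ah,
\]
so that $E_z^\sigma=E_z/v$. We call the dyadic size of $(a,h)$ the \emph{type} of $z$, and $q$ its \emph{slope}.

The Jacobian of $X$ is $1+\tau^2v^{-2}$, and that of the injective map $z\mapsto(u,F_\eta)$ is $h^{-2}$. Therefore, in a sparse family of one type,
\begin{equation}\label{area}
\#\{k:(u,F_\eta)(z_k)\in I_1\times I_2\}\lesssim(1+|I_1|/a)(1+|I_2|h)
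\end{equation}
for all intervals $I_1,I_2$.

For $\rho>0$ let $Z_\rho(z)=\{z':|u'-u|\le\rho,\ |F_\eta(z')-F_\eta(z)|\le\rho\}$. Define
\[
g_\rho(z)=\inf_{p,c_1,c_2}\ \sup_{z'\in Z_\rho(z)}\big(|\eta'-pu'-c_1|+|(F_u+pF_\eta)(z')-c_2|\big).
\]
When $g=g_\rho(z)$ is finite, fix a nearly optimal $(p,c_1,c_2)$ and put $\ell_z(x)=px+c_1+\tau c_2$. Three properties follow.

First, $|\xi-\ell_z(x)|\lesssim sg$ on $Z_\rho(z)$.

Second, $(u,F_\eta)$ maps $Z_\rho(z)$ \emph{onto} its defining square. Indeed the map is open, and $Z_\rho(z)$ is compact in $\Omega$ because $z'$ and $\nabla F(z')$ are bounded on it.

Third, suppose that $z_j+cE_j\subset Z_\rho(z)$, where $z_j$ has type $(a,h)$ and slope $q_j$. The oscillation of the two defining quantities on this ellipse gives
\begin{equation}\label{gw}
h+a|q_j-p|\lesssim g,\qquad w_j^{-1}:=\norm{(1,p)}_{z_j}\approx a^{-1}+|q_j-p|/h\lesssim g .
\end{equation}

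\begin{lem}\label{rigid}
Suppose $u_-+2\rho\le u\le u_+-2\rho$ and $F_\eta(z_-)+2\rho\le F_\eta(z)\le F_\eta(z_+)-2\rho$. Then $g_\rho(z)\le2(\beta(z_-,z_+)-1)/\rho$. Moreover $(u,F_\eta)$ takes every value in the open rectangle whose corners are its values at $z_\pm$.
\end{lem}
\begin{proof}
Put $b=\beta(z_-,z_+)-1$ and $t_\pm=F_\eta(z_\pm)$. Apply a shear and subtract an affine function of $u$, so that $\eta_\pm=0$ and $F(z_\pm)=0$. For $u'\in[u_-,u_+]$, convexity and the tangent planes at $z_\pm$ give
\[
F(u',0)\le0,\qquad F(u',\eta')\ge\max(t_-\eta',t_+\eta')-b.
\]
Thus $F(u',\cdot)-t\eta'$ attains its minimum for $t_-<t<t_+$, which is the last assertion.

For $z'\in Z_\rho(z)$ put $Q=F(z')-F_\eta(z')\eta'$. Then $Q\ge\rho|\eta'|-b$. Evaluating the tangent plane at $z'$ at $(u',0)$ and at $z_\pm$ gives $Q\le0$ and $Q+F_u(z')(u_\pm-u')\le0$. Hence $|\eta'|\le b/\rho$ and $|F_u(z')|\le b/\rho$.
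\end{proof}

Consider a finite family of one type with mutual $\beta\le R$, and fix $\rho\ge C(a+1/h)$. We sort its points into \emph{classes} by the dyadic size $g$ of $g_\rho$. All values $g\ge CRh$, including $\infty$, form a single \emph{top class}. By \eqref{gw} there are $O(\log(2R))$ classes. Two points are \emph{separated} if their values of $y$ differ by at least $30s\rho$.

\begin{lem}\label{stack}
Let $z_1,\dots,z_N$ be pairwise separated points of one class, with $|x(z_l)-x_0|\le\rho/2$. For the top class, $N\le2$. For any other class, $N\la1+D/g$ under either of these hypotheses:
\begin{itemize}
\item[(i)] the numbers $\ell_{z_l}(x_0)$ lie in an interval of length $D$;
\item[(ii)] $x_0=x(z_0)$ for some $z_0$ of the class, and each $\ell_{z_l}$ comes within $D$ of $\ell_{z_0}$ somewhere in $|x-x_0|\le\rho/4$.
\end{itemize}
\end{lem}
\begin{proof}
Order the points by $y$. For $1<l<N$, Lemma \ref{rigid} with endpoints $z_1,z_N$ gives $g_\rho(z_l)\le2R/\rho\le2Rh$. This settles the top class.

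For the other classes, fix $x$ with $|x-x_0|\le\rho/2$. There is $z'_l\in Z_\rho(z_l)$ with $x(z'_l)=x$ and $|y(z_l')-y(z_l)|\le\rho$. It satisfies $\xi(z'_l)=\ell_{z_l}(x)+O(sg)$. For two points with the same $x$, a direct computation gives
\[
\beta-1=\Delta y\,\Delta\xi/(2\tau),
\]
so $\xi$ increases with $y$. For $1<l<N$, Lemma \ref{rigid} provides points with this $x$ and with $y=y(z'_l)\pm10s\rho$. It also shows that $\xi$ increases by $\gtrsim g/s^2$ between them. These $y$-intervals are disjoint, which proves (i).

The same ordering shows that, if $z_l$ is separated from $z_0$, one of the affine functions $\pm(\ell_{z_l}-\ell_{z_0})$ is at least $-Csg$ on all of $|x-x_0|\le\rho/2$. Under (ii) it is therefore $O(D+sg)$ at $x_0$, and (i) applies.
\end{proof}

\begin{cor}\label{overlap}
Let $(z_j)$ be a finite sparse family with mutual $\beta\le R$, where $R\ge2$.
\begin{itemize}
\item[(a)] Let $t\ge1$ and $v_j,v_k\ge Ct$. If $X(z_j)+cE_j+tE_j^\sigma$ meets the corresponding set for $k$, then $\beta(z_j,z_k)\lesssim1$.
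\item[(b)] Suppose the family has one type, with $1/s\le v\le s$, and one class, with $Csa\le\rho\la a$. Then each set $X(z_j)+sE_j$ meets $\la1$ others. Moreover, let $E_0$ be an ellipse of the same type with slope $q_0$. Any translate of $sE_0$ meets $\la1+\kappa h/g$ of the sets for which $|q_j-q_0|\le\kappa h/a$. For the top class this number is $\la1$.
\item[(c)] If all $v_j\ge1/s$, each point lies in $\la(\log R)^C$ of the sets $X(z_j)+sE_j^\sigma$.
\end{itemize}
\end{cor}
\begin{proof}
(a) We have $\Delta z+\tau J\Delta\nabla F\in(c+t/v_j)E_j+(c+t/v_k)E_k$. Pair this with $\Delta\nabla F$ and use Lemma \ref{geo}(a). The result is $\beta-1\le\beta/2$.

(b) By \eqref{gw}, $X(z_j)+sE_j$ lies within $O(sg)$ of the line $\ell_{z_j}$, whose slope is $q_j+O(g/a)$. By \eqref{area}, only $\la1$ points have $(x,y)$ in a square of side $30s\rho$. Apply Lemma \ref{stack}(ii) with $D\la g$ for the first claim, and Lemma \ref{stack}(i) with $D\la g+\kappa h$ for the second.

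(c) Use (a) when $v_j\ge Cs$. The other points fall into $O((\log R)^C)$ types and classes. For them, apply (b) with $Cs^2$ in place of $s$.
\end{proof}

\section{From a convex set to a family of cells}
\subsection{Discretization}
Write the points of $\R^4$ as $(w,\xi_1)$, where $w=(x_1,z)$ and $z=(x_2,\xi_2)$. Let $e$ be the unit vector in the direction $\xi_1$. Let $b:\R^3\to\R$ be convex with superlinear growth, and let $\cF$ be a barrier for $\Gamma=\{\xi_1>b(w)\}$.

Fix an absolute constant $c'>0$ much smaller than $c$, and an integer $N_0$ to be chosen later. Take $\theta\in C_c^\infty([0,1+c'))$, equal to $1$ on $[0,1]$, whose moments of order at most $N_0$ vanish. Put $\chi(r)=\theta(r)-\theta((1+c')r)$ for $r>0$, and $\chi(r)=0$ otherwise. Then $\hat\chi$ is a Schwartz function vanishing to order $N_0$ at the origin, and
\[
\indic\Gamma=\sum_{\delta\in(1+c')^\Z}\chi\big((\xi_1-b(w))/\delta\big).
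\]
We call the terms \emph{layers}. We describe the layer $\delta=1$; the others reduce to it by a symplectic dilation in $(x_1,\xi_1)$. Put
\[
f(w)=\min_{\xi_1}\big(\cF(w,\xi_1)+\xi_1\big),\quad P_w(w')=b(w)+\nabla f(w)\cdot(w'-w),\quad H_w=\xi_1-P_w .
\]

\begin{lem}\label{layer}
The function $f$ is self-concordant on $\R^3$. At $X_w=(w,b(w)+1)$ we have
\[
\norm{(w',\xi')}_{X_w}\approx\norm{w'}_w+|\xi'-\nabla f(w)\cdot w'|,\qquad\beta_\cF(X_w,X_{w'})\approx\beta_f(w,w').
\]
Moreover $b-P_w\ge-C$ everywhere, and $b-P_w\le C$ on $w+\frac12E_w$.
\end{lem}
\begin{proof}
Let $X\in\Gamma$ have height $r=\xi_1-b(w)$. Apply Lemma \ref{geo}(d) to $Y=X+te$ and let $t\to\infty$. With (F1) and (F4), this gives
\[
1/r\le\norm e_X\lesssim-\p_e\cF(X)\le\vartheta/r.
\]
So the minimum defining $f(w)$ is attained at a point $X^*_w$ of height $\approx1$, and $\beta(X_w^*,X_w)\lesssim1$. There $\nabla\cF=(\nabla f(w),-1)$ and $\norm e\approx1$. The norm formula follows from (F3) and $\norm{\nabla\cF}^*\le\sqrt\vartheta$. Also $\beta_\cF(X^*_w,X^*_{w'})=\beta_f(w,w')$, and Lemma \ref{geo}(b) lets us replace $X^*$ by $X$. The lower bound on $b-P_w$ is (F4), and the upper bound is (F1).
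\end{proof}

By (F1) there is a smooth partition of unity $(\varphi_j)$ on $\R^3$ with the following properties \cite[Theorem 1.4.10]{Ho}. The centers $w_j$ are sparse, $\varphi_j$ is supported in $w_j+c'E_{w_j}$, and its derivatives are bounded for $\norm\cdot_{w_j}$. We call $j$ a \emph{cell}, and write $X_j,P_j,H_j$ for the objects attached to $w_j$. The points $X_j$, taken over all layers, are sparse for $\cF$.

Choose affine coordinates in which $E_{w_j}$ is the unit ball and the planes $x_1=\text{const}$ are the level sets of the first coordinate. Let $S_\nu$ be convolution with an even, compactly supported mollifier, at scale $\nu^{-2}$ in the first coordinate and $\nu^{-1}$ in the other two. For dyadic $\nu>\nu_0$ put $\Delta_\nu=S_\nu-S_{\nu/2}$, and put $\Delta_{\nu_0}=S_{\nu_0}$. Here $\nu_0$ is a large constant. Apply $\Delta_\nu$ to $\varphi_j\chi(\xi_1-b)$ in the variable $w$, at fixed $H_j$, and call the result $a_j^\nu$. Then
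\[
\varphi_j\chi(\xi_1-b)=\sum_\nu a_j^\nu\quad\text{in }L^1.
\]
The symbol $a_j^\nu$ is supported in $X_j+cE_{X_j}$, and its derivatives of order $k$ are $O(\nu^{2k})$ for $\norm\cdot_{X_j}$.

View $(a_j^\nu)^w$ as an operator on $L^2(\R_t;L^2(\R))$, with $t=x_1$. Put $m=(t+t')/2$ and $\tau=(t-t')/2$. Its operator-valued kernel is
\begin{equation}\label{kernel}
\hat\chi(-2\tau)\big(e^{4i\pi\tau P_j(m,\cdot)}G_j^\nu(m,\cdot,\tau)\big)^w,\qquad G_j^\nu=\Delta_\nu\big(\varphi_je^{4i\pi\tau(b-P_j)}\big).
\end{equation}
The function $b-P_j$ is convex and bounded on half the unit ball. Near the support of $\varphi_j$ it is therefore Lipschitz, and on each slice its Hessian is a measure of bounded mass. So, up to a factor $(1+|\tau|)^2$, the difference of the mollifiers in $z$ contributes $O(\nu^{-1})$ in $L^\infty$ and $O(\nu^{-2})$ in $L^1$ on each slice. The difference of the mollifiers in $x_1$ contributes $O(\nu^{-2})$ in $L^\infty$. Each $z$-derivative costs a factor $\nu$. Hence, in the normalized coordinates,
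\begin{equation}\label{tail}
\norm{\p_z^kG_j^\nu(m,\cdot,\tau)}_{L^2}\lesssim(1+|\tau|)^2\nu^{|k|-3/2}.
\end{equation}

\subsection{The two main estimates}
Put
\[
L_j=\nabla_zf(w_j),\quad V_j=(1,JL_j),\quad A_j=\norm{V_j}_{w_j},\quad z^{(j)}=z-z_j-(x_1-m_j)JL_j,
\]
where $w_j=(m_j,z_j)$. Let $\pi v_j$ be the area of the section $E_j^z=E_{w_j}\cap\{x_1=0\}$, and set
\[
\alpha_j=\min(1,\ 1/A_j,\ v_j).
\]
The functions $(x_1-m_j,H_j-1,z^{(j)})$ are affine symplectic coordinates centered at $X_j$. By Lemma \ref{layer}, the set $\{|x_1-m_j|\le1/A_j,\ |H_j-1|\le1,\ z^{(j)}\in E_j^z\}$ lies in $X_j+CE_{X_j}$. Consequently
\[
E_{X_j}^\sigma\subset C\alpha_j^{-1}E_{X_j}.
\]

Fix $\nu$ and a dyadic $\alpha\le1$, and put $\Lambda=\max(\nu,1/\alpha)$. The next two theorems concern a finite set of cells, taken from any layers, with $\alpha/2<\alpha_j\le\alpha$. We write $T_j=(a_j^\nu)^w$.

\begin{theorem}\label{far}
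There is an absolute constant $K_0$ with the following property. If the cells are divided into groups, and $\beta(X_j,X_k)\ge\Lambda^{K_0}$ between different groups, then
\[
\Big\Vert\sum_jT_j\Big\Vert\lesssim\Lambda^{-1}+\max_{\text{\rm groups }\mathcal J}\Big\Vert\sum_{j\in\mathcal J}T_j\Big\Vert.
\]
\end{theorem}

\begin{theorem}\label{near}
There is $\gamma>0$ such that, for every $K$, one can choose $N_0$ so that the following holds. If all $\beta(X_j,X_k)\lesssim\Lambda^K$, then $\norm{\sum_jT_j}\lesssim\Lambda^{-\gamma}$.
\end{theorem}

\section{Distant cells}
This section proves Theorem \ref{far}. We write $E_j=E_{X_j}$, so that $E_j^\sigma\subset C\Lambda E_j$.

\subsection{Reduction to a Gram matrix}
In suitable symplectic coordinates, $E_j$ has semi-axes $r,r$ in one canonical plane and $r',r'$ in the other, with $r,r'\gtrsim\Lambda^{-1/2}$. Let $B_j$ be the unit ball in these coordinates. Its quadratic form is the geometric mean of the forms of $E_j$ and $E_j^\sigma$. Treating the two planes separately gives
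\begin{equation}\label{balls}
E_j^\sigma\subset C\Lambda^{1/2}B_j\subset C'\Lambda E_j,\qquad tB_j\subset cE_j+c^{-1}t^2E_j^\sigma\quad(t>0).
\end{equation}

Let $\psi_{j,Y}$, $Y\in\R^4$, be the Gaussian coherent states adapted to $B_j$. Let $d_j(Y)$ be the $B_j$-distance from $Y$ to $X_j+cE_j$. For a large fixed $N$, define
\[
\mathsf V_j\phi=\int(1+d_j(Y))^{-N}\phi(Y)\psi_{j,Y}\,dY.
\]
Integration by parts shows that $\langle T_j\psi_{j,Y},\psi_{j,Y'}\rangle$ decays rapidly in $d_j(Y)$, $d_j(Y')$ and the $B_j$-norm of $Y-Y'$, with constants polynomial in $\Lambda$. Thus $T_j=\mathsf V_j\mathsf M_j\mathsf V_j^*$ with $\norm{\mathsf M_j}\lesssim\Lambda^C$.

We have $\norm{\mathsf V_j}\le1$. Moreover $\mathsf V_j$ is concentrated in $X_j+cE_j+sB_j$ for every $s$. Indeed, $\int\phi(\lambda(Y))|\psi_{j,Y}\rangle\langle\psi_{j,Y}|\,dY$ is a Gaussian regularization of $\phi$, evaluated at $\lambda^w$.

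\begin{pro}\label{gram}
There are absolute $\varepsilon,\gamma_1>0$ with the following property. For $R\ge\Lambda^{1/\varepsilon}$, the matrix $(\mathsf V_j^*\mathsf V_k)$, restricted to any set of pairs with $\beta(X_j,X_k)\approx R$, has norm $\lesssim R^{-\gamma_1}$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{far}, given the proposition]
Let $\mathsf G=(\mathsf V_j^*\mathsf V_k)$ and $\mathsf M=\bigoplus\mathsf M_j$. Let $\mathsf G_0\ge0$ be the block diagonal part of $\mathsf G$ defined by the groups. By the proposition and Lemma \ref{geo}(c),
\[
\norm{\mathsf G_0}\lesssim\Lambda^C,\qquad \mathsf G\le\mathsf G_0+\mu\quad\text{with }\mu\lesssim\Lambda^{-\gamma_1K_0}.
\]
Hence
\begin{align*}
\Big\Vert\sum T_j\Big\Vert=\norm{\mathsf G^{1/2}\mathsf M\mathsf G^{1/2}}
&\le\norm{(\mathsf G_0+\mu)^{1/2}\mathsf M(\mathsf G_0+\mu)^{1/2}}\\
&\le\norm{\mathsf G_0^{1/2}\mathsf M\mathsf G_0^{1/2}}+O(\Lambda^C\mu^{1/2}).
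\end{align*}
The first term on the last line is the largest norm of a group. Take $K_0$ large.
\end{proof}

\subsection{Proof of Proposition \ref{gram}}
Put $s=R^\varepsilon\ge\Lambda$ and $\cD_j=X_j+cE_j+3sB_j$. Each $j$ has $O(R^4)$ partners $k$, so we may discard the pairs with $\cD_j\cap\cD_k=\emptyset$.

\medskip\noindent\textbf{Step 1. Overlapping cells are far from commuting.}
By \eqref{balls}, any $X\in\cD_j\cap\cD_k$ can be written as
\begin{equation}\label{witness}
X=M_j+Jn_j=M_k+Jn_k,\qquad M_i\in X_i+2cE_i,\quad n_i\in Cs^2E_i^*.
\end{equation}
Put $\kappa=\sup\{n\cdot Jn':n\in E_j^*,\ n'\in E_k^*\}$. Since $\nabla\cF(M_i)\in CE_i^*$, inserting \eqref{witness} in $\beta(M_j,M_k)\approx R$ gives $\kappa\ga R$.

Let $\mathsf h=2\vartheta-\nabla\cF(M_k)\cdot(M_j-M_k)$. Apply Lemma \ref{geo}(d) at $M_k$ to the points $M_j\pm u/2$, $u\in E_j$. This gives $E_j\subset C\mathsf hE_k$, and hence $\kappa\la\mathsf h$. On the other hand, \eqref{witness} gives $\mathsf h\la1+\sup_{B_j}\nabla\cF(M_k)$. Therefore
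\begin{equation}\label{big}
\kappa\ga R,\qquad\sup_{u\in B_j}\nabla\cF(M_k)\cdot u\ga R .
\end{equation}
By Lemma \ref{conc}(ii), the first inequality gives $\norm{\mathsf V_j^*\mathsf V_k}\la R^{-1/2}$.

\medskip\noindent\textbf{Step 2. Two kinds of pairs.}
Let $r_1\ge\dots\ge r_4$ be the semi-axes of $E_k$ relative to $E_j$. They lie in $[c/R,CR]$. The ratio $r_2/r_3$ is symmetric in $j,k$.

If $r_2/r_3\ge R^{19/10}$, then $\prod(r_i+r_i^{-1})\gtrsim R^{18/5}$. By Lemma \ref{geo}(c), each $j$ has $O(R^{2/5})$ such partners. By Step 1 and Schur's test, these pairs contribute $\la R^{-1/10}$.

For the other pairs, we claim
\begin{equation}\label{vol}
|B_j+B_k|\lesssim(r_1r_2/r_3r_4)^{1/2}\lesssim R^{39/20}.
\end{equation}
The semi-axes of $B_k$ relative to $B_j$ are $\lambda_1^{\pm1},\lambda_2^{\pm1}$ with $\lambda_i\ge1$, and $|B_j+B_k|\approx\lambda_1\lambda_2$. On the second exterior power, the form of $E_k$ is at most $(r_3r_4)^{-2}$ times that of $E_j$. Likewise, the form of $E_k^\sigma$ is at most $(r_1r_2)^2$ times that of $E_j^\sigma$. The geometric mean is monotone and commutes with exterior powers \cite[Chapter 4]{Bh}. This gives $(\lambda_1\lambda_2)^2\le r_1r_2/(r_3r_4)$, which proves \eqref{vol}.

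For these pairs we apply Schur's test to the integral kernels. Computing with Gaussians, $|\langle\psi_{j,Y},\psi_{k,Y'}\rangle|\lesssim|B_j+B_k|^{-1/2}$, with Gaussian decay of $Y-Y'$ outside $B_j+B_k$. Up to negligible terms we may assume
\[
d_j(Y)\le s,\qquad d_k(Y')\le s,\qquad Y'-Y\in s(B_j+B_k).
\]
Fix $j$ and $Y$, and put $\mathcal B=Y+2sB_j\subset\cD_j$. For each admissible $Y'$, the set $Y'+2sB_k$ meets $\mathcal B\cap\cD_k$ in volume at least $|B_j\cap B_k|\approx|B_j+B_k|^{-1}$. By Fubini's theorem, the admissible $Y'$ have measure $\la|B_j+B_k|\,|\mathcal B\cap\cD_k|$. We prove below that
\begin{equation}\label{thin}
\sum_k|\mathcal B\cap\cD_k|\la R^{-1}.
\end{equation}
With \eqref{vol}, the Schur integrals are then $\la R^{39/40-1}$. This proves the proposition for small $\varepsilon$.

\medskip\noindent\textbf{Step 3. Proof of \eqref{thin}.}
Use new symplectic coordinates in which $B_j$ is the Euclidean unit ball. By \eqref{big}, for each $X\in\mathcal B\cap\cD_k$, one of the four partial derivatives of $\cF$ at $M_k$ has modulus $\ga R$. The four cases are equivalent. So we consider only the points $X$ with $|\p_e\cF(M_k)|\ga R$, where $e$ is now the new $\xi_1$-direction. Note that $\norm e_{X_k}\la R$, by \eqref{balls} and Lemma \ref{geo}(b).

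On $\cD_k$ we have $|\nabla\cF(M_k)\cdot(X-X_k)|\la1$. So every line parallel to $e$ meets $\cD_k$ in length $\la1/R$. It remains to show that a given line $\{x_1=t,\ z=z_0\}$ contains such points $X$ for only $\la1$ values of $k$.

Move $M_k$ by a multiple of $J\nabla\cF(M_k)$ of size at most $s^{-C}$. Then move it along $e$ by at most $s^{-C}/R$. The first move adjusts $x_1$, and the second adjusts $\p_e\cF$, each through an interval of length $\ga R$. We can thus reach $M\in X_k+3cE_k$ with
\[
x_1(M)=m\in t+(\Z+\tfrac12)Rs^{-C'},\qquad-\p_e\cF(M)=p\in Rs^{-C'}\Z,\qquad|p|\ga R.
\]
Some point of our line equals $M+Jn$ with $n\in s^CE_k^*$. Since $t-m=-n\cdot e$ and $\norm e_{X_k}\la R$, we have $|m-t|+|p|\la R$. So there are $\la1$ possible pairs $(m,p)$, and we fix one.

Write $n=\tau\nabla\cF(M)+n'$ with $n'\cdot e=0$. Then $\tau=(t-m)/p$ is independent of $k$, and $|\tau|^{\pm1}\la1$. Define
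\[
F(z)=\min_{\xi_1}\big(\cF(m,z,\xi_1)+p\xi_1\big).
\]
This function is self-concordant, and $M$ is the minimizer over its own $z$-coordinate $z_k$. The ellipse $\tilde E_k$ of $F$ at $z_k$ is the projection along $e$ of $E_M\cap\{x_1=0\}$. The same operation applied to $E_M^\sigma$ yields $\tilde E_k^\sigma$. Hence $\tilde E_k^\sigma\subset C\Lambda\tilde E_k$, and
\[
z_0\in z_k+\tau J\nabla F(z_k)+s^C\tilde E_k^\sigma .
\]
For these minimizers $\beta_F=\beta_\cF$. So the $z_k$ are sparse, with mutual $\beta\lesssim R^2$. Corollary \ref{overlap}(c) bounds their number by $\la1$. This proves \eqref{thin}.\qed

\section{Cells in a cluster}
The proof of Theorem \ref{near} needs a power gain in three situations: $\nu$ large, $v_j$ small, and $A_j$ large. The first two are handled one slice at a time.

\subsection{An estimate in the plane}
We use the notation of Section \ref{plane}, with $s=\Lambda^\varepsilon$ for a fixed $\varepsilon>0$.

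\begin{pro}\label{slice}
Let $(z_j)$ be a sparse family with mutual $\beta\lesssim\Lambda^K$ and $v_j\gtrsim1/\Lambda$. Let $1\le\nu\le\Lambda^2$. Let $G_j$ be supported in $z_j+cE_j$, with $\norm{\p^kG_j}_{L^2}\lesssim\nu^{|k|}$ in coordinates where $E_j$ is the unit disc. Put
\[
U_j=\big(e^{4i\pi\tau\nabla F(z_j)\cdot z}G_j\big)^w.
\]
Then $\norm{\sum U_j}\la\nu$. If all $v_j\le v_0\le1$, then also $\norm{\sum U_j}\la\nu^Cv_0^{1/8}$.
\end{pro}
\begin{proof}
There are polynomially many points and $O(\log^2\Lambda)$ types, so we fix the type. By Lemma \ref{conc}, $U_j$ is concentrated in $X(z_j)+cE_j+s\nu E_j^\sigma$. Its adjoint is concentrated in the corresponding set around $Y(z_j)$. Also $\norm{U_j}\le\norm{\hat G_j}_{L^1}\lesssim\nu$. If $v\ge Cs\nu$, Corollary \ref{overlap}(a) concludes the proof. So assume $v\le Cs\nu$.

\medskip\noindent\textbf{Step 1. Blocks.}
Put $\rho_0=Cs\nu/h$ and $\rho=Cs\rho_0$. Group the points into blocks $Q$, according to the square of a grid of mesh $\rho_0$ that contains $(x(z_j),y(z_j))$. Choose one point $z_Q$ in each block. Then $Z_\rho(z_Q)$ contains $z_j+cE_j$ for all $j\in Q$.

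We may fix the class $g$ of $z_Q$. Except in the top class, we may also fix the dyadic size $w$ of the numbers $w_j$ in \eqref{gw}, computed with the slope $p$ of $\ell_{z_Q}$. These choices cost a power of $\log\Lambda$. Write $U_Q$ for the sum over the remaining points of $Q$.

The concentration set of $U_j$ has $|x-x(z_Q)|\lesssim\rho_0$. It lies within $O(sg+s\nu/w)$ of the line $\ell_{z_Q}$. By Lemma \ref{stack}, applied to $X$ and to $Y$, each block interferes with
\begin{equation}\label{mult}
M\la1+\nu/(gw)\lesssim\nu
\end{equation}
others. For the top class, $M\la1$.

Next, $\norm{U_Q}^2_{HS}\lesssim v\,\#Q$, and $v\,\#Q\la\nu^2$ by \eqref{area}. We also have
\begin{equation}\label{lines}
v\,\#Q\lesssim g^2w^2 .
\end{equation}
Indeed, the second derivative of $F$ in the direction $(1,p)$ is $\approx w^{-2}$ on each ellipse $z_j+cE_j$. The lines of slope $p$ meeting $Z_\rho(z_Q)$ fill a strip of height $O(g)$. On each such line, $F_u+pF_\eta$ is monotone and varies by $O(g)$ within $Z_\rho(z_Q)$. Integrating the second derivative over the ellipses gives \eqref{lines}.

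Thus $\norm{U_Q}\la\min(\nu,gw)$. Multiplying by \eqref{mult} proves the first estimate.

\medskip\noindent\textbf{Step 2. Small area.}
Let $v\le1$, and now allow $\la$ to hide powers of $\nu$. By \eqref{mult} it suffices to prove $\norm{U_Q}^4\la v^{1/2}$. By \eqref{area}, $\#Q\la1/v$, and an interval of length $a$ contains $u_k$ for $\la1$ indices $k\in Q$.

Integrating in $\eta$ shows that the kernel $K_j(x,y)$ of $U_j$ has the following properties.
\begin{itemize}
\item It is supported in $|(x+y)/2-u_j|\le a$, and is negligible unless $|x-x(z_j)|\la1/h$.
\item It equals $e^{2i\pi\phi_j}$ times an amplitude of size $\la h$, on which each $x$-derivative costs $\nu/a$.
\item $\p_x\phi_j=\xi_j(x):=\xi(z_j)+q_j(x-x(z_j))$.
\end{itemize}
The kernel of $U_Q^*U_Q$ is $\mathcal N(y,y')=\sum_{j,k}\int\bar K_j(x,y)K_k(x,y')\,dx$. Each term is $\la h^2a$, and is supported in $|y'-y-2(u_k-u_j)|\lesssim a$. Hence $|\mathcal N|\la h^2a/v=h$.

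By non-stationary phase, the $(j,k)$ term is negligible unless $2u_j-y$ belongs to
\[
I_{jk}=\{x:\ |x-x(z_j)|\la1/h,\ \ |\xi_j(x)-\xi_k(x)|\la a^{-1}+a|q_j-q_k|\}.
\]
Therefore
\[
\norm{U_Q}^4\le\iint|\mathcal N|^2\la hv^2\sum_{j,k}|I_{jk}|.
\]
If $|q_j-q_k|\ge v^{-1/2}h/a$, then $|I_{jk}|\la v^{1/2}/h$. There are $\la v^{-2}$ such pairs.

Otherwise, if $I_{jk}\neq\emptyset$, the set $X(z_k+cE_k)$ lies in
\[
\{|x-x(z_j)|\la1/h,\ \ |\xi-\xi_j(x)|\la v^{-1/2}/a\},
\]
which has area $\la v^{-3/2}$. The sets $X(z_k+cE_k)$ overlap boundedly and have area $\ga1/v$. So there are $\la v^{-3/2}$ such pairs, each with $|I_{jk}|\la1/h$. Both kinds of pairs contribute $\la v^{1/2}$.
\end{proof}

\subsection{Short cells}
\begin{pro}\label{short}
There are absolute $\varepsilon_1,\gamma_2>0$ such that the following holds with $s=\Lambda^{\varepsilon_1}$. Suppose $\nu\le s$. Consider cells of the layer $\delta=1$ with mutual $\beta\lesssim\Lambda^K$, $v_j\ge1/s$ and $A_j\approx A=\Lambda$. Multiply the kernels \eqref{kernel} by a cutoff in $\tau$, supported in $1/s\le|\tau|\le s$ and smooth at scale $1/s$. Then their sum defines an operator of norm $\lesssim A^{-\gamma_2}$.
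\end{pro}
\begin{proof}
We prove a bound $\la A^{-2\gamma_2}$ and then choose $\varepsilon_1$ small. We may assume that $\tau>0$ and that all the sections $E_j^z$ have one type $(a,h)$. Put $v=ah$.

\medskip\noindent\textbf{Step 1. Pieces.}
Use smooth partitions of unity to cut the $t$- and $t'$-axes into windows of length $c/A$. Fix an output window $I$, with center $t_I$, and let $T_I$ be the corresponding operator. Each input point is seen by $\la A$ output windows. So it suffices to prove
\begin{equation}\label{goal}
\norm{T_I}^2\la A^{-1-\gamma_3}
\end{equation}
for an absolute $\gamma_3>0$.

Split $T_I$ by cells and by input windows $I'$; there are $\la A$ relevant windows $I'$. If $v>1$, split each symbol further in the variable $z^{(j)}$, at the scale $E_j^z/\sqrt v$. Call the resulting pieces $T_i$, and their kernels $U_i(t,t')$.

Each piece has a center $w_i=(m_i,z_i)$ near its cell, where $m_i$ is the average of the centers of $I$ and $I'$. We recompute $L_i,V_i,P_i,H_i,z^{(i)}$ at $w_i$, which costs only powers of $s$ in the symbol estimates. Let $E_i$ be the section at $w_i$, with slope $q_i$, and put $B_i=E_i/\max(1,\sqrt v)$. Then $E_i^\sigma\subset CsB_i$. The boxes
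\[
\Omega_i=\{w:|x_1-m_i|\le c/A,\ z^{(i)}\in cB_i\}
\]
overlap boundedly and have volume $\ga1/A$.

We may assume that the number of pieces is polynomial in $\Lambda$. Indeed, the $B_i$ are $\Lambda^{CK}$-comparable, and their relative velocities $J(L_i-L_k)$ lie in $\Lambda^{CK}B_i$. Cut the $z$-plane by a grid that moves with one cell and whose mesh is a much larger power of $\Lambda$. The interaction of two grid squares decays rapidly with their distance, so the Cotlar--Stein lemma reduces us to one square.

By Lemma \ref{conc}, $U_i(t,t')$ has norm $\la1$ and is concentrated in $z_i+(t-m_i)JL_i+s^CB_i$. Its adjoint is concentrated in the same set with $t'$ in place of $t$. Also $\norm{T_i}\la1/A$, and $T_i$ is concentrated in
\[
\cD_i=\{|x_1-t_I|\le s^C/A,\quad|H_i|\le s^CA,\quad z^{(i)}\in s^CB_i\}.
\]

Fix large absolute constants $C_0\ll C_1$. If $v\le s^{C_0}$, put $\rho=s^{C_1}a$, and assume that all the $z_i$ have the same class $g$, each for its own function $f(m_i,\cdot)$. This costs a factor $\log\Lambda$. In this case the centers in one slice form a union of $\la1$ sparse families.

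Let $\Pi_i(t')$ quantize a smooth cutoff to a dilate of the concentration set of $U_i(t,t')^*$. Put $\Pi_i=\indic{I'}(t')\Pi_i(t')$. Then $T_i-T_i\Pi_i$ is negligible. For fixed $I'$ and $t'$, each of these dilates meets $\la1$ others. This is Corollary \ref{overlap}(b) if $v\le s^{C_0}$, and follows from Corollary \ref{overlap}(a) otherwise. Hence $\sum_i\norm{\Pi_iu}^2\la\norm u^2$, and up to a negligible term
\begin{equation}\label{schur}
\norm{T_I}^2\la\sup_i\sum_k\norm{T_i^*T_k}.
\end{equation}

\medskip\noindent\textbf{Step 2. Overlapping pieces.}
Fix $i$. Only the $k$ with $\cD_i\cap\cD_k\ne\emptyset$ matter. Write
\[
\beta=\beta(w_i,w_k),\qquad\Delta L=L_i-L_k,\qquad\kappa=1+|q_i-q_k|a/h\lesssim\beta .
\]
Apply Lemma \ref{conc}(ii) to the linear forms in $z^{(i)}$ and $z^{(k)}$ given by $\eta-q_iu$ and $\eta-q_ku$. This gives
\begin{equation}\label{kap}
\norm{T_i^*T_k}\la A^{-2}\kappa^{-1/2},\qquad\norm{U_i(t,t')^*U_k(t,t'')}\la\kappa^{-1/2}.
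\end{equation}

A common point of $\cD_i$ and $\cD_k$ projects to
\[
w=w_i+\tau_iV_i+e_i=w_k+\tau_kV_k+e_k,
\]
where $e_i\in s^CB_i$, $e_k\in s^CB_k$, and $\tau_i,\tau_k\in[1/(2s),2s]$. The affine function $D=P_i-P_k=H_k-H_i$ satisfies $|D(w)|\la A$. Also $\nabla D\cdot V_i=\nabla D\cdot V_k$, since $\Delta L\cdot J\Delta L=0$. Eliminating this common value gives
\begin{equation}\label{billiard}
\tau_kD(w_i)-\tau_iD(w_k)=(\tau_k-\tau_i)D(w)-\tau_k\Delta L\cdot e_i+\tau_i\Delta L\cdot e_k.
\end{equation}
By Lemma \ref{layer}, $D(w_i)$ and $-D(w_k)$ are at least $-C$. Their sum is $\beta-1$. Hence
\begin{equation}\label{lin}
\beta\la A+|\Delta L\cdot e_i|+|\Delta L\cdot e_k|,
\end{equation}
where the exponents do not depend on $C_0,C_1$. If $v>s^{C_0}$, the last two terms are at most $s^C\beta/\sqrt v$ and can be absorbed. So $\beta\la A$ in that case.

Let $\epsilon>0$ be a small absolute constant. We split the sum in \eqref{schur} into three parts.

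\medskip\noindent\textbf{Step 3. Pairs with $\beta\le A^{11/10}$.}
On $\{m<t_I\}$ consider the map into the hyperplane $\{x_1=t_I\}$ given by
\[
\Psi(m,z)=\big(z+\tau J\nabla_zf,\ f+\tau\p_mf\big),\qquad\tau=t_I-m .
\]
It is injective. To see this, apply \eqref{billiard} to the tangent planes of $f$, with $e_i=e_k=0$ and $D(w)=0$, and use strict convexity.

Let $V=(1,J\nabla_zf)$. Write $D^2f$ in the basis formed by $V$ and the two $z$-directions, and let $S$ be the Schur complement of its first entry. Subtracting $\nabla_zf\cdot d\Psi_z$ from the last component of $d\Psi$, one finds
\[
|\det d\Psi|=\tau\norm V_w^2\,(1+\tau^2\det S).
\]
This is $\ga A^2$ on $\Omega_k$. So the sets $\Psi(\Omega_k)$ overlap boundedly and have volume $\ga A$.

Add a constant to $f$ so that $f(w_i)=b(w_i)$. By Lemma \ref{layer}, $|f(w_k)-b(w_k)|\lesssim\beta$. So on $\Psi(\Omega_k)$ we have $z^{(k)}\in s^CB_k$ and $|H_k|\la A+\beta$. Compare with a point of $\cD_i\cap\cD_k$, using $\norm{\nabla D}_{w_k}^*\lesssim\beta$ and $J\Delta L\in Cs\beta B_i$. On $\Psi(\Omega_k)$ we obtain
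\[
|H_i|\la A^{11/10},\qquad z^{(i)}\in s^CA^{1/10}(B_i+B_k).
\]
For a given dyadic $\kappa$, all these sets lie in one region of volume $\la A^{13/10}\kappa$. So there are $\la A^{3/10}\kappa$ such $k$. By \eqref{kap} and $\kappa\lesssim A^{11/10}$, their total contribution is $\la A^{-2+17/20}$.

In the remaining steps $\beta>A^{11/10}$. In particular $v\le s^{C_0}$.

\medskip\noindent\textbf{Step 4. Pairs with $\beta>A^{11/10}$ and $\kappa\ge A^\epsilon$.}
We first show that $\kappa\la g/h$, unless we are in the top class. Put $n=h|\Delta L_\eta|$, where $\Delta L_\eta$ is the second component of $\Delta L$. By Lemma \ref{geo}(a), $n\lesssim\beta$ and
\[
|\Delta L\cdot(a,aq_i)|+|\Delta L\cdot(a,aq_k)|\lesssim\beta.
\]
Subtracting the two expressions gives
\begin{equation}\label{kn}
\kappa(1+n)\lesssim\beta .
\end{equation}

Let $F=f(m_i,\cdot)$. Choose $z_\pm\in Z_\rho(z_i)$ with $u_\pm=u_i\pm\rho$ and $F_\eta(z_\pm)=F_\eta(z_i)$. By \eqref{gw},
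\[
z_\pm-z_i=\pm\rho(1,q_i)+(0,O(g\rho/a)).
\]
By the definition of $g$, $\beta_F(z_\pm,z_i)-1\lesssim\rho g$. So at $(m_i,z_\pm)$, the function $f$ exceeds its tangent plane at $w_i$ by $O(\rho g)$. It also lies above its tangent plane at $w_k$. It follows that $\Delta L\cdot(z_\pm-z_i)\ge-\beta-C\rho g$, and hence
\[
|\Delta L\cdot(a,aq_i)|\lesssim s^{-C_1}\beta+(g/h)(v+n).
\]
The same bound holds for $k$. Insert both in \eqref{lin}, and absorb the first term by taking $C_1$ large. Since $\beta>A^{11/10}$, we get $\beta\la(g/h)(1+n)$. With \eqref{kn}, this proves $\kappa\la g/h$.

Now fix $t\in I$ and an input window. By Corollary \ref{overlap}(b), the planar concentration set of $U_i(t,\cdot)$ meets that of $U_k(t,\cdot)$ for $\la1$ of the present indices $k$. This holds for the top class too. By Schur's test,
\[
\norm{T_i^*T_k}\lesssim A^{-1}\int_I\sup_{t',t''}\norm{U_i(t,t')^*U_k(t,t'')}\,dt.
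\]
So by \eqref{kap}, each input window contributes $\la A^{-2-\epsilon/2}$. The total is $\la A^{-1-\epsilon/2}$.

\medskip\noindent\textbf{Step 5. Pairs with $\beta\approx R>A^{11/10}$ and $\kappa<A^\epsilon$.}
In this step $\la$ also hides factors $A^{C\epsilon}$. Use $z^{(i)}$ as the coordinate $z$, with the Euclidean norm whose unit disc is $E_i$. Subtract from $f$ its tangent plane at $w_i$. Thus $L_i=0$, and all the $B_k$ are comparable to the unit disc.

By \eqref{lin}, $R\la|L_k|\lesssim R$. Apply Lemma \ref{conc}(ii) to $H_k$ and to the unit linear form in $z^{(i)}$ with direction $JL_k$. Their bracket has modulus $|L_k|$, so
\begin{equation}\label{speed}
\norm{T_i^*T_k}\la A^{-2}(A/R)^{1/2}\le A^{-2-1/20}.
\end{equation}

We claim that each input window contains $\la1$ such indices $k$. Let $k,l$ be two of them. They lie in the same slice; let $F$ be the restriction of $f$ to it. Then $0\le F(z_k),F(z_l)\lesssim R$. The overlap with $\cD_i$ gives
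\[
z_k=\tilde e_k-\tau_kJL_k,\quad z_l=\tilde e_l-\tau_lJL_l,\qquad|\tilde e_k|+|\tilde e_l|\la1,\quad|\tau_k-\tau_l|\la1/A.
\]
Put $\omega=L_k\cdot JL_l$. Substituting these expressions,
\begin{gather*}
(L_k-L_l)\cdot(z_k-z_l)\la R+|\omega|/A,\\
|L_k\cdot(z_l-z_k)+\tau_l\omega|\la R .
\end{gather*}
By convexity, $F(z_l)-F(z_k)-L_k\cdot(z_l-z_k)$ lies between $0$ and $(L_k-L_l)\cdot(z_k-z_l)$. Hence $|\omega|\la R+|\omega|/A$, and so $|\omega|\la R$.

Fix $k$ and put $\mathsf u=L_k/|L_k|$. For every $l$ we have obtained $|L_l\cdot J\mathsf u|\la1$, and therefore $|z_l\cdot\mathsf u|\la1$. The map $z\mapsto(z\cdot\mathsf u,\ \nabla F\cdot J\mathsf u)$ is injective. It sends each $z_l+cB_l$ onto a set of area $\ga1$ within distance $\la1$ of the origin. This proves the claim.

By \eqref{speed}, and summing over the $O(\log\Lambda)$ dyadic values of $R$, these pairs contribute at most $s^CA^{-1-1/20+C\epsilon}$. Choosing $\epsilon$ small, Steps 3--5 prove \eqref{goal}.
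\end{proof}

\subsection{Proof of Theorem \ref{near}}
By Lemma \ref{layer}, $\norm e_{X_j}\approx1/\delta$ on the layer $\delta$. So by Lemma \ref{geo} the cells occupy $O(\log\Lambda)$ layers and number $O(\Lambda^{4K})$. We may take $\delta=1$. Choose absolute constants $\varepsilon\ll\varepsilon_2\ll\varepsilon_1$.

Restrict the kernels \eqref{kernel} smoothly to $\Lambda^{-\varepsilon}\le|\tau|\le\Lambda^\varepsilon$. By Schur's test and the properties of $\hat\chi$, the error is $O(\Lambda^{-1})$ if $N_0$ is large.

For fixed $(m,\tau)$, apply Proposition \ref{slice} to $F=f(m,\cdot)$. As centers, take one point in each support that meets this slice. Replacing $L_j$ by the gradient at the new center only replaces $\nu$ by $\Lambda^\varepsilon\nu$. By \eqref{tail} and Schur's test in $(t,t')$, we obtain the bound
\[
\Lambda^{C\varepsilon}\nu^{-1/2}.
\]
This suffices if $\nu\ge\Lambda^{\varepsilon_2}$.

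Otherwise $\alpha=1/\Lambda$. The second estimate of Proposition \ref{slice} bounds the sum over the cells with $v_j\le\Lambda^{-\varepsilon_1}$ by
\[
\Lambda^{C\varepsilon+C\varepsilon_2-\varepsilon_1/8}.
\]
The remaining cells have $A_j\approx\Lambda$, and Proposition \ref{short} applies to them.\qed

\section{Proof of the main result, further comments}\label{last}
\subsection{Proof of Theorem \ref{main}}
First let $\Gamma=\{\xi_1>b(w)\}$ be as in Section 3, and take any finite set of cells. Fix $\nu$ and $\alpha$, and apply Lemma \ref{cluster} with $R=\Lambda^{K_0}$. This determines an absolute $K$, and then $N_0$. Theorems \ref{far} and \ref{near} give
\[
\Big\Vert\sum_{\alpha/2<\alpha_j\le\alpha}(a_j^\nu)^w\Big\Vert\lesssim(\log\Lambda)^C\Lambda^{-\min(\gamma,1)},\qquad\Lambda=\max(\nu,1/\alpha).
\]
The right side is summable over dyadic $\nu$ and $\alpha$. So all finite sums of the symbols $\varphi_j\chi((\xi_1-b)/\delta)$ have uniformly bounded quantizations. These sums converge boundedly and pointwise to $\indic\Gamma$. Since $\mathcal W(u,v)\in\mathscr S(\R^4)$, dominated convergence proves the theorem for $\Gamma$.

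Next, let $b$ be a proper lower semicontinuous convex function, bounded below. It is the pointwise limit of the finite convex functions
\[
b_k(w)=\inf_{w'}\big(b(w')+k|w-w'|\big)+|w|^2/k .
\]
Its graph is a null set, so the bound extends to its epigraph.

Finally, by dominated convergence it suffices to treat compact convex sets $\mathcal C$. For these,
\[
\indic{\mathcal C}=\indic{\mathcal C+\R_+e}+\indic{\mathcal C-\R_+e}-\indic{\mathcal C+\R e}.
\]
The first set is an epigraph of the kind just treated. The second becomes one under the symplectic map $X\mapsto-X$. The third is an increasing union of translates of the first. This proves Theorem \ref{main}.\qed

\subsection{Further comments}
\begin{cor}
Let $n\in\{1,2\}$. Let $a\ge0$ be a bounded function on $\R^{2n}$ whose sets $\{a>t\}$ are all convex, for instance a bounded log-concave function or the indicatrix of a convex set. Then $\norm{a^w}\le\sigma\norm a_{L^\infty}$.
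\end{cor}
\begin{proof}
For $n=2$, write $a=\int_0^\infty\indic{\{a>t\}}\,dt$ and apply Theorem \ref{main}. For $n=1$, use $(a\otimes1)^w=a^w\otimes\mathrm{Id}$.
\end{proof}

In particular, the question of \cite[Section 5.2]{DDL} has a positive answer. The bound for convex polygons in $\R^2$, and for convex polytopes in $\R^4$, does not depend on the number of faces. The counterexample of \cite{DDL} shows that $\sigma>1$, and our proof gives no useful numerical value for $\sigma$.

The restriction $n\le2$ enters because removing one canonical pair of variables from $\R^4$ leaves a plane. Lemma \ref{stack} relies on this, as does the Hilbert--Schmidt bound in Proposition \ref{slice}. We prove nothing about \eqref{weak} for $n\ge3$.

\end{document}
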